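\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\Asm}{\mathcal{A}_{1L}^\times}
\newcommand{\sG}{\mathcal{G}_{1L}}
\newcommand{\D}{\partial}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Mixed Tate motivic graphs as torus orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

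\begin{abstract}
In this paper, we give a short proof of the correspondence, due to Agarwala and Patashnick, between labeled graphs and a subalgebra of the Bloch--Kriz cycle complex. In a suitable affine coordinate, the cycle of a graph is the closure of a torus orbit. The graphical criterion for admissibility and the formula for the differential can be read from its equations. We show that the map from graphs to cycles, as originally defined, is not injective, and we find its kernel. It becomes an isomorphism after two local relations are added. Finally, we show that graphs with a bivalent vertex map to zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field and let $\sA$ be the differential graded algebra (DGA) of cubical algebraic cycles over $k$. Bloch and Kriz \cite{BK} define mixed Tate motives as graded comodules over a Hopf algebra built from $\sA$. To write down a motive in this language, one needs cycles that meet every face of the cube properly, and one needs to know their boundaries. Such cycles are called admissible.

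Gangl, Goncharov and Levin \cite{GGL} produce admissible cycles from decorated trees, with the boundary given by contraction of edges. Furusho and Jafari \cite{FJ} give a related construction for iterated integrals. Agarwala and Patashnick \cite{AP} pass from trees to labeled oriented graphs. Their main result, in \cite[Section 3.5]{AP}, has two parts. (We refer throughout to the arXiv version.) First, the cycle of a biconnected graph is admissible if and only if the graph is strongly connected and has no loop of coefficient $1$. Second, the resulting map $Z$ from their algebra of graphs $\sG$ to a subalgebra $\Asm\subset\sA$ is an isomorphism of DGAs.

The proof in \cite{AP}, which is the only one we know of, works with parametrizations. It develops a calculus of contractions, compares parametrizations along hyperplanes at infinity, and reaches the faces of the cube by repeated contraction. In this paper we use the coordinate $w=1/(1-z)$ on the cube. The cycle of a graph is then the closure of a torus orbit, and the edges of any spanning forest are coordinates on this orbit. This one lemma treats all faces at once. The admissibility criterion needs no contractions, and the boundary is found by substituting $w_e=1$ in the equations.

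The same lemma says when two graphs have the same cycle, and this shows that one clause of the result of \cite{AP} needs correcting. \emph{With the relations imposed there, $Z$ is not injective.} We prove, as stated there, that the admissibility criterion holds and that $Z$ is a surjective homomorphism of DGAs. We then show that its kernel is spanned by two local relations, which we call twists and flips. This gives the isomorphism, onto the whole of $\Asm$.

Several ingredients come from earlier work. The loop equations, the use of spanning trees, and the obstruction given by a loop of coefficient $1$ are in \cite{AP}. The affine model of the cube is standard; see \cite{Levine}. In \cite{GGL,FJ,AP}, the faces at infinity are avoided because a neighboring coordinate becomes $1$. We replace this by the fact that the torus orbit is closed when the graph is strongly connected. That is the simplest case of the description of invariants and closed orbits of quiver representations \cite{LP}. Twists are due to Whitney \cite{Whitney}. We prove all that we use from these sources.

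The paper is organized as follows. Section \ref{cycles} recalls the cycle complex. In Section \ref{graphs} we prove the admissibility criterion, Theorem \ref{admissible}, and the comparison of DGAs, Theorems \ref{surjection} and \ref{isomorphism}. Section \ref{kernel} gives the counterexamples to injectivity and treats bivalent vertices.

\section{Algebraic cycles in an affine coordinate}\label{cycles}

In this section, we fix notation for the cycle complex and define the subalgebra that we study.

\subsection{A review of the cycle complex}

Let $\square=\bP^1\setminus\{1\}$, with coordinate $z$. We identify $\square$ with $\A^1$ by
\[ w=\frac1{1-z}. \]
The points $z=0$ and $z=\infty$ become $w=1$ and $w=0$, and the inversion $z\mapsto1/z$ becomes $w\mapsto1-w$. A \emph{face} of $\square^n=\A^n$ is obtained by setting some of the $w_j$ to $0$ and some to $1$.

\begin{dfn}
An irreducible closed subvariety $X\subset\A^n$ is \emph{admissible} if its intersection with each face of codimension $r$ is empty or has codimension $r$ in $X$.
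\end{dfn}

The group $\Gamma_n=(\Z/2\Z)^n\rtimes\mathfrak S_n$ acts by inverting and permuting coordinates. Let $\sgn$ be the character that is $-1$ on each inversion and each transposition, and put $\Alt=|\Gamma_n|^{-1}\sum_g\sgn(g)g$. The algebra $\sA$ is the $\Q$-span of the cycles $\Alt X$ with $X$ admissible. If $X$ has codimension $p$ in $\A^n$, then $\Alt X$ has weight $p$ and degree $2p-n$. The product is $\Alt X\cdot\Alt X'=\Alt(X\times X')$, and the differential is
\begin{equation}\label{cyclediff}
\D\Alt X=\Alt\sum_{j=1}^n(-1)^{j-1}\bigl(X|_{w_j=1}-X|_{w_j=0}\bigr),
\end{equation}
where intersections are counted with multiplicity \cite{BK}.

\subsection{The subalgebra $\Asm$}

\begin{dfn}[{\cite[Section 2.2]{AP}}]
Let $\Asm\subset\sA$ be spanned by the cycles $\Alt X$, where $X$ is admissible and has a parametrization of the form
\begin{equation}\label{param}
z_e=\Bigl(1-\frac{x_{s(e)}}{a_e\,x_{t(e)}}\Bigr)^{\epsilon_e},
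\qquad a_e\in k^\times,\quad \epsilon_e=\pm1,\quad e=1,\dots,n.
\end{equation}
That is, $X$ is the closure in $\square^n$ of the image of this rational map. We allow $s(e)=t(e)$, which gives a constant coordinate.
\end{dfn}

\section{Graphs and their cycles}\label{graphs}

In this section, we describe the cycle of a graph by equations, and deduce the main theorems from that description.

\subsection{The torus orbit of a graph}

The data in \eqref{param} form a graph $G$. Its vertex set $V$ indexes the variables, and its ordered edge set is $E=\{1,\dots,n\}$. The edge $e$ runs from $s(e)$ to $t(e)$ and carries a label $a_e$ and a sign $\epsilon_e$. Graphs are taken up to renaming of vertices. Write $X(G)\subset\A^E$ for the variety parametrized by \eqref{param}, whether or not it is admissible.

The group $\Gamma_n$ changes signs and reorders edges, and $X(gG)=gX(G)$. We may therefore usually assume that $G$ is \emph{positive}, meaning that all its signs are $+1$. Then \eqref{param} is the monomial map
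\[ \phi_G:\Gm^V\to\Gm^E,\qquad w_e=a_e\,x_{t(e)}/x_{s(e)}. \]
A \emph{rescaling} of a graph replaces each label $a_e$ by $a_ex_{t(e)}/x_{s(e)}$, for some $x\in(k^\times)^V$.

A \emph{loop} is a simple closed path, which need not follow the orientations of the edges. It is \emph{directed} if it does follow them. A \emph{tadpole} is a loop with one edge. Define $d:\Z^E\to\Z^V$ by $de=t(e)-s(e)$, and put
\[ H(G)=\ker d,\qquad \chi_G:H(G)\to k^\times,\quad \chi_G(c)=a^c=\prod_e a_e^{c_e}. \]
The loops are the nonzero elements of $H(G)$ that have minimal support and entries $0,\pm1$. The \emph{coefficient} of a loop $L$ is $\chi_G(L)$. A \emph{spanning forest} consists of a spanning tree in each component.

\begin{lem}\label{orbit}
Let $G$ be a positive graph, and let $Y(G)\subset\Gm^E$ be the subscheme defined by
\begin{equation}\label{equations}
w^c=\chi_G(c),\qquad c\in H(G).
\end{equation}
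\begin{enumerate}
\item For every spanning forest $F$, the projection $Y(G)\to\Gm^F$ is an isomorphism.
\item The image of $\phi_G$ is $Y(G)$. Hence $X(G)$ is the closure of $Y(G)$, and has codimension $\rk H(G)$.
\item The variety $X(G)$ and the pair $(H(G),\chi_G)$ determine each other.
\item Two labelings of one oriented graph give the same $\chi$ if and only if they differ by a rescaling.
\end{enumerate}
\end{lem}

\begin{proof}
Each edge $e\notin F$ closes one loop with $F$, and these loops are a basis of $H(G)$. The equation of that loop expresses $w_e$ as a constant times a Laurent monomial in the $w_f$, $f\in F$. This proves (1).

The monomial $w^c$ pulls back under $\phi_G$ to $a^cx^{dc}$, so $\phi_G$ maps into $Y(G)$. Set $x=1$ at one vertex of each component. Moving outward along $F$, we can solve uniquely for the other variables, as monomials in the $w_f/a_f$, $f\in F$. By (1), this subtorus of $\Gm^V$ maps isomorphically onto $Y(G)$. This proves (2). It also proves (4), because the $k$-points of $Y(G)$ are the labelings with character $\chi_G$.

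Finally, $a^cx^{dc}$ is constant exactly when $c\in H(G)$. So $H(G)$ is the set of exponents of monomials that are constant on $X(G)$, and $\chi_G$ records their values. Together with (2), this proves (3).
\end{proof}

A \emph{block} is either a single tadpole, or a connected graph with at least one edge and with no tadpole or cut vertex. Two distinct edges of a graph lie in the same block exactly when they lie on a common loop. A \emph{bridge} is an edge on no loop. A block is \emph{biconnected} if it is not a bridge.

\begin{rem}\label{split}
Splitting a graph into its blocks does not change $(H(G),\chi_G)$, so it does not change $X(G)$. Neither does gluing its components together at one vertex. For connected $G$, the proof above shows that \eqref{param} is birational from $\bP^{|V|-1}$ to $X(G)$. Thus our cycles agree with the pushforwards used in \cite{AP}.
\end{rem}

\subsection{The criterion for admissibility}

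\begin{dfn}[{\cite[Section 3.4]{AP}}]
A graph with biconnected components is \emph{admissible} if each component is strongly connected and no loop has coefficient $1$.
\end{dfn}

Recall that the components of a graph are strongly connected exactly when every edge lies on a directed loop.

\begin{thm}\label{admissible}
Let $G$ be a graph with biconnected components. Then $X(G)$ is admissible if and only if $G$ is admissible. If $G$ is admissible and positive, then $X(G)=Y(G)$.
\end{thm}

\begin{proof}
Since $\Gamma_n$ permutes the faces, we may assume that $G$ is positive.

Suppose that $G$ is admissible. Each edge lies on a directed loop $L$. The equation $\prod_{e\in L}w_e=\chi_G(L)$ is polynomial, so it holds on the closure $X(G)$. Hence no coordinate vanishes anywhere on $X(G)$, and $X(G)=Y(G)$. It remains to consider a face $\{w_e=1:e\in S\}$. If $S$ contains a loop $L$, the intersection is empty, because $\chi_G(L)\ne1$. Otherwise $S$ extends to a spanning forest, and the intersection has codimension $|S|$ by Lemma \ref{orbit}(1).

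Suppose that a loop $L$ with $r$ edges has coefficient $1$. Setting $r-1$ of its coordinates to $1$ gives a nonempty subvariety of $Y(G)$ of codimension $r-1$, by Lemma \ref{orbit}(1). On it the last coordinate is also $1$, by \eqref{equations}. So it lies in a face of codimension $r$, and $X(G)$ is not admissible.

Suppose that a component $K$ is not strongly connected. Choose a strongly connected component $A$ of $K$ that no edge enters, and a connected component $B$ of $K-A$. Let $D$ be the set of edges with exactly one end in $B$. They all run from $A$ to $B$, and $|D|\ge2$ since there are no bridges. Every component of $K-A$ is joined to $A$, so $K-B$ is connected. Thus $G-D$ has exactly one more component than $G$, and $\dim Y(G-D)=\dim X(G)-1$. Multiplying the variables of $B$ by $\tau$ multiplies $w_e$ by $\tau$ for $e\in D$, and fixes the other coordinates. Specializing to $\tau=0$ gives
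\[ \{0\}^D\times Y(G-D)\subset X(G). \]
This subvariety has codimension one in $X(G)$ and lies in a face of codimension $|D|\ge2$. So $X(G)$ is not admissible.
\end{proof}

\begin{rem}
As in the proof in \cite{AP}, the criterion concerns the variety before alternation. It applies equally to $\Alt X(G)$ whenever that cycle is nonzero, since its components are translates of $X(G)$ under $\Gamma_n$.
\end{rem}

\subsection{The DGA of graphs}

\begin{dfn}[{\cite[Section 3.4]{AP}}]\label{algebra}
Let $\sG$ be the $\Q$-vector space spanned by the admissible graphs, subject to three relations. We set $gG=\sgn(g)G$ for $g\in\Gamma_n$. We identify graphs that differ by a rescaling. We identify graphs that differ by reversing all edges of a component. The product is disjoint union, with the edges of the first factor listed first. The weight of $G$ is $p=\rk H(G)$, and its degree is $2p-n$.
\end{dfn}

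Let $G$ be admissible and positive. If $e$ is a tadpole, put $\D_eG=0$. Otherwise, form $\D_eG$ by rescaling so that $a_e=1$, contracting $e$, and splitting the result into blocks. Forgetting the coordinate $c_e$ gives an isomorphism
\begin{equation}\label{contract}
(H(G),\chi_G)\xrightarrow{\ \sim\ }(H(\D_eG),\chi_{\D_eG}).
\end{equation}
Every loop of $\D_eG$ comes from a loop of $G$, and directed loops of $G$ become directed closed walks. So $\D_eG$ is admissible. Define
\[ \D G=\sum_{e=1}^n(-1)^{e-1}\D_eG, \]
and extend this to other signs by the first relation.

By \eqref{contract} and Lemma \ref{orbit}(4), the operation $\D_e$ is well defined up to rescaling. For the same reason $\D_e\D_fG=\D_f\D_eG$, both sides being zero if $\{e,f\}$ contains a loop. Reversal changes neither $H$ nor $\chi$, and commutes with contraction. As in any graph complex, the alternating signs then make $\D$ compatible with reordering, and give $\D^2=0$ and the Leibniz rule. Thus $\sG$ is a DGA.

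\begin{thm}\label{surjection}
The formula $Z(G)=\Alt X(G)$ defines a surjective homomorphism of bigraded DGAs $Z:\sG\to\Asm$.
\end{thm}

\begin{proof}
By Theorem \ref{admissible}, $Z(G)$ lies in $\Asm$. By Lemma \ref{orbit}, $Z$ respects the relations and the gradings. It respects products because $X(G\cdot G')=X(G)\times X(G')$.

Let $G$ be admissible and positive, so that $X(G)=Y(G)$. This variety misses the faces $w_e=0$. If $e$ is a tadpole, it also misses $w_e=1$. For any other edge, \eqref{contract} says that substituting $w_e=1$ in \eqref{equations} gives exactly the equations of $Y(\D_eG)$. This scheme is reduced by Lemma \ref{orbit}(1), so the intersection is $X(\D_eG)$ with multiplicity one. Now \eqref{cyclediff} gives $\D Z(G)=Z(\D G)$.

For surjectivity, let $G$ be any graph with $X(G)$ admissible. By Remark \ref{split}, we may assume that its components are blocks. If $e$ is a bridge, then $w_e$ occurs in no equation. So $X(G)$ is stable under $w_e\mapsto1-w_e$, and $\Alt X(G)=0$. If there is no bridge, then $G$ is admissible by Theorem \ref{admissible}.
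\end{proof}

\subsection{Twists and flips}

Two further operations on a graph leave its cycle unchanged.

\begin{dfn}
A \emph{flip} changes the sign of a tadpole and replaces its label $a\ne1$ by $1-a$.

Suppose that a component of $G$ is the union of two edge-disjoint subgraphs $G_1$ and $G_2$ that share exactly two vertices $u$ and $u'$. The \emph{twist} along $G_2$ detaches $G_2$, reverses its edges, and reattaches it with $u$ and $u'$ exchanged. Labels, signs and the ordering are kept.
\end{dfn}

A flip does not change the constant coordinate of the tadpole. To see that a twist preserves $H(G)$, write $c\in\Z^E$ on that component as $c_1+c_2$, with $c_i$ supported on $G_i$. It is closed exactly when $dc_2=-dc_1$ is a multiple of $u'-u$. Reversing $G_2$ and exchanging $u$ with $u'$ each negate such a multiple, so together they preserve the condition. Thus both operations preserve $X(G)$, and take admissible graphs to admissible graphs.

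Reversal of a component is the twist in which $G_1$ has no edges. Note also that an edge joining $u$ and $u'$ may be assigned to either part, with the same result.

The next statement is an oriented form of Whitney's $2$-isomorphism theorem \cite{Whitney}, and we claim no novelty for it. See \cite{Truemper,Wagner} for short proofs of Whitney's theorem, and \cite{Thomassen} for directed versions. The existence of the vertex in the first step below goes back to Kaugars; see \cite{CKL}.

\begin{prop}\label{whitney}
Two oriented blocks $G$ and $G'$ on the same edge set, with $H(G)=H(G')$, are related by a sequence of twists.
\end{prop}

\begin{proof}
Both graphs have $m=|E|-\rk H(G)+1$ vertices. We use induction on $m$. The loops with two edges show which edges are parallel, and their relative orientations. Parallel edges can be carried through a twist together, so we may keep just one edge from each parallel class. This settles $m\le2$. Let $m\ge3$.

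\emph{Step 1: there is a vertex $v$ such that $G-v$ is a block or $v$ has valence two.}
Let $U$ be a maximal proper subset of the vertices of $G$ that induces a block. As $G$ has no cut vertex, there is a path $u,v_1,\dots,v_r,u'$ with $r\ge1$, with distinct ends in $U$ and with interior outside $U$. Adding such a path to a block gives a block, so every such path contains all vertices outside $U$. Take $v=v_1$. If $r=1$, then $G-v$ is a block. If $r>1$, a third edge at $v$ would give such a path missing $v_2$, so $v$ has valence two.

\emph{Step 2: after twisting $G'$, the set $D$ of edges at $v$ is the set of edges at a vertex $v'$ of $G'$.}
The number of components of a spanning subgraph is determined by $m$ and $H(G)$, by Euler's formula. Since $G-v$ is connected, it follows that $G'-D$ has two components, and that every edge of $D$ joins them. If $G-v$ is a block, its edges lie in one of these components, and the other is a single vertex $v'$. If $D=\{e,f\}$, let $B$ be one component, $u$ the end of $e$ outside $B$, and $v'$ the end of $f$ in $B$. After twisting along $B\cup e$ at $u$ and $v'$, the edges at $v'$ are $e$ and $f$.

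Any two edges of $D$ lie on a loop, which records whether they point the same way relative to $v$, and likewise relative to $v'$. After reversing $G'$ if necessary, an edge of $D$ therefore leaves $v$ exactly when it leaves $v'$.

\emph{Step 3: replace the vertex by a complete graph.}
For $e\in D$, call the end other than $v$ or $v'$ its far end. For each pair $e<f$ in $D$, add to both graphs an edge $g_{ef}$ from the far end of $e$ to the far end of $f$. The enlarged graphs $\hat G$ and $\hat G'$ have the same $H$, generated by $H(G)$ and the triangles $e,f,g_{ef}$. So do $\hat G-v$ and $\hat G'-v'$. These are blocks, since the new edges bypass the deleted vertex. By induction, a sequence of twists takes the first to the second.

In each of these twists, the complete graph formed by the $g_{ef}$ has all its vertices in one part, and we may assign all its edges to that part. Adding $v$ and $D$ to this part extends the twist to $\hat G$. We may thus assume that $\hat G-v=\hat G'-v'$. If $|D|\ge3$, the far end of $e$ is the common vertex of the new edges indexed by $e$, so it is the same in both graphs. If $|D|=2$, a twist along $D$ arranges this if necessary. The triangles then force the orientations of the edges of $D$ to agree, so $\hat G=\hat G'$. Deleting the new edges throughout gives a sequence of twists from $G$ to $G'$.
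\end{proof}

\subsection{The isomorphism}

We can now identify the kernel of $Z$.

\begin{thm}\label{isomorphism}
The kernel of $Z$ is spanned by the differences $G-G'$, where $G'$ is obtained from the admissible graph $G$ by a twist or a flip. Hence $Z$ induces an isomorphism of bigraded DGAs
\[ \sG/(\text{twists},\ \text{flips})\xrightarrow{\ \sim\ }\Asm. \]
\end{thm}

\begin{proof}
Let $P_n$ be the set of admissible graphs with $n$ edges, modulo rescalings, twists and flips. We claim that the $\Gamma_n$-equivariant map $G\mapsto X(G)$ is injective on $P_n$.

Suppose that $X(G)=X(G')$. The coordinate of a tadpole is constant. Any other edge $e$ lies in a spanning forest. By Theorem \ref{admissible} and Lemma \ref{orbit}(1), the image of $w_e$ is then $\A^1\setminus\{0\}$ if $\epsilon_e=1$, and $\A^1\setminus\{1\}$ if $\epsilon_e=-1$. So $G$ and $G'$ have the same tadpoles, and the same signs on all other edges. After flips all their signs agree, and by equivariance we may take them to be positive.

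Lemma \ref{orbit}(3) now gives $H(G)=H(G')$ and $\chi_G=\chi_{G'}$. In particular, the components of the two graphs have the same edge sets. By Proposition \ref{whitney}, twists make the oriented graphs equal. By Lemma \ref{orbit}(4), a rescaling makes the labels equal. This proves the claim.

If $\xi\in\Q[P_n]$ and $\Alt X(\xi)=0$, the claim gives $\Alt\xi=0$ in $\Q[P_n]$. But $\xi=\Alt\xi$ modulo the relations $gG=\sgn(g)G$. So $\xi$ vanishes in $\sG/(\text{twists},\text{flips})$. Theorem \ref{surjection} gives the rest.
\end{proof}

\section{Elements of the kernel}\label{kernel}

In this section, we show that neither twists nor flips follow from the relations of Definition \ref{algebra}. We then give two consequences of Section \ref{graphs}.

\subsection{Two examples}

Let $k$ have characteristic zero, for instance a number field as in \cite{AP}.

\begin{eg}
Let $T(a)$ be the positive tadpole with label $a$. Rescaling and reversal fix $T(a)$, so the $T(a)$ with $a\ne0,1$ are linearly independent in $\sG$. The cycles of $T(2)$ and $T(-1)$ are the points $z=1/2$ and $z=2$. Hence $T(2)+T(-1)$ is a nonzero element of $\ker Z$.
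\end{eg}

\begin{eg}
Consider the positive necklace graph
\[
N(b_1,b_2,b_3)=\quad
\xymatrix@C=4em{
\bullet\ar@/^/[r]^{1} &
\bullet\ar@/^/[l]^{b_1}\ar@/^/[r]^{1} &
\bullet\ar@/^/[l]^{b_2}\ar@/^/[r]^{1} &
\bullet\ar@/^/[l]^{b_3}\ar@/_2.5pc/[lll]_{7}}
\]
of weight four and degree one. Let $e_0$ be the edge labeled $7$, let $f_i$ be the edge labeled $b_i$, and let $e_i$ be the edge parallel to $f_i$. Order them as $e_0,e_1,f_1,e_2,f_2,e_3,f_3$. The equations of the cycle are
\[ w_{e_0}w_{e_1}w_{e_2}w_{e_3}=7,\qquad w_{e_i}w_{f_i}=b_i\quad(i=1,2,3). \]
The graphs $N=N(2,3,5)$ and $N'=N(3,2,5)$ are admissible. The even permutation $(e_1\,e_2)(f_1\,f_2)$ carries $X(N)$ to $X(N')$, so $Z(N)=Z(N')$.

This cycle is nonzero. Indeed, an element of $\Gamma_7$ that preserves $X(N)$ involves no inversion, since every coordinate has image $\A^1\setminus\{0\}$. It preserves each of the four directed loops, since their coefficients are distinct. Hence it fixes every edge.

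Each relation of Definition \ref{algebra} identifies a graph with another graph, up to sign. Each preserves the coefficient of the middle bead, which is the directed loop sharing no vertex with the unique unpaired edge. This coefficient is $3$ for $N$ and $2$ for $N'$. Therefore $N-N'$ is a nonzero element of $\ker Z$.
\end{eg}

The injectivity asserted in \cite{AP} does hold for graphs to which the new relations do not apply.

\begin{cor}
The map $Z$ is injective on the subalgebra of $\sG$ generated by the connected admissible graphs that are not tadpoles and cannot be disconnected by deleting two vertices.
\end{cor}

\begin{proof}
Such a graph has no flips. In any twist of it, one part has only the vertices $u$ and $u'$, so the twist is the identity or the reversal. Apply Theorem \ref{isomorphism}.
\end{proof}

\subsection{Bivalent vertices}

In \cite[Section 4.1]{AP}, completely decomposable sums of graphs with bivalent vertices are shown to give coboundaries. At the level of cycles, each summand already vanishes.

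\begin{cor}
If an admissible graph $G$ has a vertex that meets exactly two edges, then $Z(G)=0$.
\end{cor}

\begin{proof}
Take $G$ positive, and call the edges $e$ and $f$. By strong connectivity, one enters the vertex and the other leaves it. So $c_e=c_f$ for every $c\in H(G)$. The transposition of $e$ and $f$ preserves the equations \eqref{equations}, and hence $\Alt X(G)=0$.
\end{proof}

\section{Outlook}

By Theorem \ref{isomorphism}, the bar construction of $\Asm$ can be computed on graphs modulo twists and flips. We have not revisited the Hodge realizations of \cite[Section 5]{AP} in these terms. It would also be interesting to replace $H(G)$ by the lattice of a regular matroid that is not graphic, and to ask whether the resulting cycles give new classes in the Bloch--Kriz Hopf algebra.

\begin{thebibliography}{99}

\bibitem{AP} S. Agarwala and O. Patashnick, \emph{Rational mixed Tate motivic graphs}, Ann. K-Theory \textbf{2} (2017), 451--515; arXiv:1602.01478.

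\bibitem{BK} S. Bloch and I. Kriz, \emph{Mixed Tate motives}, Ann. of Math. (2) \textbf{140} (1994), 557--605.

\bibitem{CKL} G. Chartrand, A. Kaugars and D. R. Lick, \emph{Critically $n$-connected graphs}, Proc. Amer. Math. Soc. \textbf{32} (1972), 63--68.

\bibitem{FJ} H. Furusho and A. Jafari, \emph{Algebraic cycles and motivic generic iterated integrals}, arXiv:math/0506370.

\bibitem{GGL} H. Gangl, A. B. Goncharov and A. Levin, \emph{Multiple logarithms, algebraic cycles and trees}, arXiv:math/0504552.

\bibitem{LP} L. Le Bruyn and C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. \textbf{317} (1990), 585--598.

\bibitem{Levine} M. Levine, \emph{Bloch's higher Chow groups revisited}, Ast\'erisque \textbf{226} (1994), 235--320.

\bibitem{Thomassen} C. Thomassen, \emph{Whitney's $2$-switching theorem, cycle spaces, and arc mappings of directed graphs}, J. Combin. Theory Ser. B \textbf{46} (1989), 257--291.

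\bibitem{Truemper} K. Truemper, \emph{On Whitney's $2$-isomorphism theorem for graphs}, J. Graph Theory \textbf{4} (1980), 43--49.

\bibitem{Wagner} D. K. Wagner, \emph{On theorems of Whitney and Tutte}, Discrete Math. \textbf{57} (1985), 147--154.

\bibitem{Whitney} H. Whitney, \emph{$2$-isomorphic graphs}, Amer. J. Math. \textbf{55} (1933), 245--254.

\end{thebibliography}

\end{document}
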